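\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{$\Pi^0_4$ conservation of the level Carlson-Simpson lemma\\
in all dimensions, in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\LCSL}{\mathsf{LCSL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\Bsf}{\mathsf{B}}
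\newcommand{\Tsf}{\mathsf{T}}
\newcommand{\USub}{\mathsf{USub}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Cod}{\mathsf{Cod}}
\newcommand{\Prov}{\mathsf{Pr}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\uh}{{\upharpoonright}}

\begin{document}
\maketitle

\begin{abstract}
Le Hou\'erou and Patey proved that $\WKL_0$ together with $\CSL^1_2$, the
Carlson-Simpson lemma for 1-variable words and two colors, is
$\forall\Pi^0_4$-conservative over $\RCA_0+\BSig_2$. We prove that one can add
the level version of the lemma for all dimensions, alphabets and numbers of
colors at once, and that proofs can be translated in polynomial time. For this
theory, conservation fails at the next level, $\Pi_5$. It follows that the
finiteness of the big Ramsey degrees of the triangle-free Henson graph does not
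imply $\Sigma^0_2$-induction. We also answer a question of Le Hou\'erou and
Patey: over $\RCA_0$, the level lemma is $\forall\Pi^0_3$-conservative, but it
is not $\Pi^1_1$-conservative in any positive dimension.
\end{abstract}

\section{Introduction}

Let $A$ be a finite alphabet. An \emph{$n$-variable word} over~$A$ is a finite
word on $A\sqcup\{x_0,\dots,x_{n-1}\}$ which uses all these variables, their
first occurrences coming in the order of the indices. An infinite word which
uses all of $x_0,x_1,\dots$ in this way is an \emph{$\omega$-variable word}. For
such a word~$W$ and a finite word~$t$, we obtain $W[t]$ by taking the part
of~$W$ before the first~$x_{|t|}$ and writing $t(j)$ in place of each~$x_j$.
Carlson and Simpson~\cite{CS} proved the following statement, denoted
$\CSL^n_\ell$.
\begin{quote}
If $f$ is an $\ell$-coloring of the $n$-variable words over a finite alphabet,
then for some $\omega$-variable word~$W$, the color $f(W[t])$ is the same for
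all $n$-variable words~$t$.
\end{quote}
Let $\pi(u)$ be the set consisting of the length of~$u$ and the positions where
its variables first occur. Colorings which depend only on $\pi(u)$ show that
$\CSL^n_\ell$ contains Ramsey's theorem for $(n+1)$-tuples, $\RT^{n+1}_\ell$.
Liu and Patey~\cite{LiuP} isolated the remaining content as the \emph{level
Carlson-Simpson lemma} $\LCSL^n$.
\begin{quote}
Every finite coloring $f$ of the $n$-variable words over a finite alphabet has a
\emph{level-homogeneous} $\omega$-variable word~$W$: the color $f(W[t])$ depends
only on $\pi(W[t])$.
\end{quote}
We work with a stronger statement $\LCSL^+$, which covers all dimensions in one
sentence and also bounds the number of remaining colors.
\begin{quote}
For every $n$ there is $r$ such that every finite coloring $f$ of the
$n$-variable words, over any finite alphabet, has a level-homogeneous $W$ for
which $f(W[t])$ takes at most $r$ values.
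\end{quote}

We measure these statements in reverse mathematics, and refer to
Simpson~\cite{Sim} for the systems $\RCA_0$, $\WKL_0$ and $\ACA_0$. Induction
and collection for $\Sigma^0_n$-formulas are written $\ISig_n$ and $\BSig_n$;
the superscript is dropped when set parameters are not allowed. A
$\forall\Pi^0_n$-sentence is the universal closure of a $\Pi^0_n$-formula.

Le Hou\'erou and Patey~\cite[Main Theorem 1.1 and Theorem 6.5]{LP} proved that
$\WKL_0+\CSL^1_2$, even with $\LCSL^1$ added, is $\forall\Pi^0_4$-conservative
over $\RCA_0+\BSig_2$. For $n\geq2$ the statement $\CSL^n_2$ is equivalent
to~$\ACA_0$~\cite{LiuP}, and to our knowledge no better upper bound was known
for $\LCSL^n$. Our result is the following.

\begin{maintheorem}\label{thm:main}
$\WKL_0+\CSL^1_2+\LCSL^+$ is $\forall\Pi^0_4$-conservative over
$\RCA_0+\BSig_2$. Moreover, a polynomial-time algorithm turns each proof of a
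$\forall\Pi^0_4$-sentence in the first theory into a proof of it in the second.
\end{maintheorem}

The second assertion appears to be new already for $\WKL_0+\CSL^1_2$. The class
$\forall\Pi^0_4$ cannot be raised to $\forall\Pi^0_5$, since for $n\geq1$ the
statement $\LCSL^n$ has a $\Pi_{n+3}$-consequence which is unprovable in
$\RCA_0+\ISig_n$ (Proposition~\ref{prop:limit}). This also gives a negative
answer to~\cite[Question 7.5]{LP}, which asks whether every $\LCSL^n$ is
$\Pi^1_1$-conservative over~$\RCA_0$.

The construction also shows how much of the full lemma can be kept in
dimension~$n$. Let $\CSL^n_{\ell,r}$ be $\CSL^n_\ell$ with the weaker conclusion
that $f(W[t])$ takes at most $r$ values. Two sequences $(a_i)_{i<n}$ and
$(b_i)_{i<n}$ have the same \emph{pattern} if $a_i\leq a_j\leftrightarrow
b_i\leq b_j$ for all $i,j$. The number of patterns is the ordered Bell number
$F_n$, with $F_0,F_1,\ldots=1,1,3,13,75,\dots$

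\begin{theorem}\label{thm:colors}
Let $n,r,\ell\in\omega$ with $1\leq r<\ell$. If $r\geq F_n$, then
$\WKL_0+\CSL^n_{\ell,r}$ is $\forall\Pi^0_4$-conservative over
$\RCA_0+\BSig_2$. If $r<F_n$, then $\RCA_0+\CSL^n_{\ell,r}$ proves $\ISig_2$,
and so is not even $\Pi_1$-conservative over $\RCA_0+\BSig_2$.
\end{theorem}

The main theorem of~\cite{LP} is the case $n=r=1$.

\subsection{Organization of the paper}

Section~\ref{sec:words} gives the background and the negative results.
Section~\ref{sec:trees} sets up a notion of largeness based on finite trees.
Sections~\ref{sec:gr} and~\ref{sec:csl} prove versions of the Graham-Rothschild
theorem and of the Carlson-Simpson lemma for these trees. In every dimension,
they cost only half of the height. Section~\ref{sec:cons} contains the
conservation theorems, the translation of proofs and the application to the
Henson graph. Section~\ref{sec:open} lists some questions.

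\section{Ramsey theory of variable words}\label{sec:words}

\subsection{Variable words}

Alphabets are finite and non-empty. We keep the notation of~\cite{LP}. The set
of $n$-variable words over~$A$ is $A^{<\omega,n}$. The \emph{dimension} of a
finite or infinite variable word~$w$ is its number of variables, and $\set(w)$
is the set of positions of their first occurrences. The word $w[t]$ is defined
as above whenever $|t|$ is less than the dimension of~$w$, and
$\USub^{n,\star}_A(w)$ is the set of all such $w[t]$ with $t\in A^{<\omega,n}$.
If $\set(w)=\{h_0<h_1<\cdots\}$, then $\pi(w[t])=\{h_j:j\in\pi(t)\}$. Thus $\pi$
maps $\USub^{n,\star}_A(w)$ onto the $(n+1)$-subsets of $\set(w)$.

In the finite combinatorics, we name each variable by its first position.

\begin{definition}
Let $X$ be a finite set of integers, disjoint from~$A$. A \emph{word on~$X$}
over~$A$ is a map $u:X\to A\cup X$ such that $u(p)\leq p$ and $u(u(p))=u(p)$
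whenever $u(p)\in X$. We put $\set(u)=\{p\in X:u(p)=p\}$ and call $|\set(u)|$
the dimension of~$u$.
\end{definition}

Up to renaming, these are the variable words of length~$|X|$. \emph{In
compositions, a word on~$X$ is extended by the identity outside~$X$.}
Substitution is then composition: if $v$ is a word on~$X$ and $u$ is a word on
$\set(v)$, then $u\circ v$ is a word on~$X$, and $\set(u\circ v)=\set(u)$. For
$Z\subseteq X$, let $e^X_Z$ be the word on~$X$ which fixes $Z$ and sends
$X\setminus Z$ to a fixed letter $a\in A$.

\subsection{Finite variable word theorems}

We use the theorem of Graham and Rothschild~\cite{GR} with the primitive
recursive bounds of Shelah~\cite{She}. The form below results from applying
\cite[Theorem 2.3]{LP} once for each dimension up to~$b$.

\begin{theorem}[$\RCA_0$]\label{thm:gr}
There is a primitive recursive function $GR$ with the following property. If
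$|A|,\ell\leq b$, if $|X|\geq GR(b)$, and if $f$ is an $\ell$-coloring of the
words on~$X$ over~$A$, then there is a word $v$ on~$X$ of dimension~$b$ such
that, for words $u$ on $\set(v)$, the color $f(u\circ v)$ depends only on the
dimension of~$u$.
\end{theorem}

Likewise, the finite Ramsey theorem gives an increasing primitive recursive
function $RT$ such that every $k$-coloring of the subsets of a set of size
$RT(b,k)$ has a set $H$ of size~$b$ on whose subsets the color depends only on
the size.

\subsection{Variable word theorems in reverse mathematics}

\textit{Upper bounds.} Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP}
proved each $\CSL^n_\ell$ in $\ACA_0^+$, and Liu and Patey~\cite{LiuP} lowered
this to $\ACA_0$. In dimension~0, the stronger Ordered Variable Word theorem was
shown to be $\forall\Pi^0_4$-conservative over $\RCA_0+\BSig_2$ by Le Hou\'erou
and Patey~\cite{LPovw}, and recently $\Pi^1_1$-conservative by Patey~\cite{Pat}.
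The latter paper also reports Hwang's proof of $\Pi^1_1$-conservation
for~$\RT^2_2$.

\textit{Largeness.} Our models come from the indicator method of Kirby and
Paris~\cite{KP}, as developed by Patey and Yokoyama~\cite{PY} and by Le
Hou\'erou, Patey and Yokoyama~\cite{LPY}, who introduced apartness.
From~\cite[Propositions 4.2 and 5.7]{LP} we take the idea of treating blocks
from right to left, with the earlier variables as extra letters. The
block-homogeneity of~\cite{LP} is the one-dimensional precursor of our
invariant. Classifying tuples by the heights of consecutive meets is familiar
from the stepping-up lemma of Erd\H{o}s and Hajnal and from the Ramsey theory of
ultrametric spaces~\cite{NVT}.

\textit{Proof length.} Avigad~\cite{Avi} used formalized forcing to translate
proofs efficiently. Ko{\l}odziejczyk, Wong and Yokoyama~\cite{KWY} forced with
finite large sets to simulate $\WKL_0+\RT^2_2$ polynomially in $\RCA_0$ for
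$\forall\Pi^0_3$-sentences. Le Hou\'erou and Patey~\cite{LPpoly} obtained the
analogue for $\forall\Pi^0_4$-sentences over $\RCA_0+\BSig_2$, distinguishing
cases according to whether $\ISig_2$ holds. We follow this plan, and use
reflection in the case where induction holds.

\subsection{Limits to conservation}

We first prove the two negative results. The first is a cardinality argument, in
the spirit of the one given by Conidis and Slaman~\cite{CoS} for the rainbow
Ramsey theorem.

\begin{proposition}\label{prop:limit}
For each standard $n\geq1$, the theory $\RCA_0+\LCSL^n$ proves a
$\Pi_{n+3}$-sentence which is not provable in $\RCA_0+\ISig_n$.
\end{proposition}

\begin{proof}
Let $\psi(i,y)=\forall z_1\exists z_2\cdots Qz_n\,\psi_0$ be a universal
$\Pi_n$-formula, with $\psi_0$ bounded. Say that $i$ \emph{names} $x$ if there
is a least $y$ satisfying $\psi(i,y)$, and this $y$ codes a pair with first
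coordinate~$x$. This relation is $\Sigma_{n+1}$ over $\IS_n$, and $\IS_n$ is
axiomatized by one $\Pi_{n+2}$-sentence. So the following can be written as a
$\Pi_{n+3}$-sentence~$\sigma$:
\[
\IS_n\to\forall d\,\exists x\,\forall i<d\ (i\text{ does not name }x).
\]
The $\Sigma_{n+1}$-definable elements of a model of $\PA+\neg\mathsf{Con}(\PA)$
form a nonstandard $\Sigma_{n+1}$-elementary substructure satisfying $\IS_n$
(Paris and Kirby, see~\cite[Section 10.1]{Kaye}). In it, every element has a
standard name. Adding the $\Delta_1$-definable sets gives a model of
$\RCA_0+\ISig_n+\neg\sigma$.

Now argue in $\RCA_0+\LCSL^n$. Suppose that $\IS_n$ holds and that every number
has a name below~$d$. For $\vec p=(p_1,\dots,p_n)$, define
\emph{$\vec p$-naming} like naming, but with $y$ bounded by~$p_1$ and each $z_j$
bounded by~$p_j$. Given $u\in\{0,1\}^{<\omega,n}$ with
$\pi(u)=\{p_0<\dots<p_n\}$, let $f(u)$ be the least $i<d$ which $\vec p$-names
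the code of $u\uh p_0$, or $d$ if there is none. Let $W$ be level-homogeneous
for~$f$, and let $p_0$ be the second element of $\set(W)$. Then $W[0]$ and
$W[1]$ are distinct words of length~$p_0$. Fix names below~$d$ for their codes,
with least witnesses $y_0$ and~$y_1$.

Recall that $\IS_n$ proves strong $\Sigma_n$-collection: among boundedly many
instances of a $\Sigma_n$-formula, the true ones have witnesses below a common
bound~\cite[Section I.2]{HP}. Apply this to the quantifiers of~$\psi$, from the
outside in. We obtain $p_1<\dots<p_n$ in $\set(W)$, above $p_0,y_0,y_1$, such
that bounding each $z_j$ by $p_j$ does not change the truth of $\psi(i,y)$ for
$i<d$ and $y\leq\max(y_0,y_1)$. For $j<2$, choose $u_j=W[t_j]$ with $t_j(0)=j$
and $\pi(u_j)=\{p_0,\dots,p_n\}$. Then $u_j\uh p_0=W[j]$, so $f(u_j)<d$. But
$f(u_0)=f(u_1)$, and no $i$ can $\vec p$-name two different numbers. This is a
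contradiction.
\end{proof}

\begin{proposition}\label{prop:isig2}
For standard $n$ and $1\leq r<\min(\ell,F_n)$, $\RCA_0+\CSL^n_{\ell,r}$ proves
$\ISig_2$.
\end{proposition}

\begin{proof}
Note that $n\geq2$. Suppose that $\varphi(i)=\exists y\forall z\,\psi(i,y,z)$
holds at~$0$, is preserved by successor, and fails at~$d$. Enumerate without
repetition, as $(i_t,y_t)_{t\in\NN}$, the pairs $(i,y)$ with $i\leq d$ and
$\forall y'\leq y\,\exists z\,\neg\psi(i,y',z)$. Put $c(t)=d-i_t$. The value
$d-i$ occurs infinitely often exactly when $\varphi(i)$ fails. Hence
\begin{equation}\label{eq:nomax}
\text{there is no greatest value which $c$ takes infinitely often.}
\end{equation}
For $x<y$, put $\Delta(x,y)=\max\{c(t):x\leq t<y\}$. We claim that for each
infinite set $H$, every pattern is realized by $(\Delta(p_i,p_{i+1}))_{i<n}$ for
some $p_0<\dots<p_n$ in~$H$. This suffices. Indeed, map the patterns onto $r+1$
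colors, and color $u$ according to the pattern realized by~$\pi(u)$. By the
claim for $H=\set(W)$, every $W$ receives all $r+1$ colors.

A \emph{$0$-grid} is a singleton in~$H$, with empty label. An
\emph{$(h+1)$-grid} with label $(l_1<\dots<l_{h+1})$ is a union of $h$-grids
$G_0<\dots<G_n$, all with label $(l_1,\dots,l_h)$, such that
$\Delta(\max G_j,\min G_{j+1})=l_{h+1}$ for $j<n$. The points of an $n$-grid are
naturally indexed by $\{0,\dots,n\}^n$, and adding one to the coordinate of
level~$h$ moves to a later point at $\Delta$-distance~$l_h$. Starting at
$(0,\dots,0)$ and making $n$ such moves, we realize any sequence in
$\{l_1,\dots,l_n\}^n$. So it is enough to show, by external induction on~$h$,
that there are $h$-grids beyond every bound.

Assume this for~$h$. Call an $h$-grid $G$ \emph{exceeded} if $h=0$, or if some
$t\geq\max G$ has $c(t)$ greater than the last entry of its label. There are
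exceeded $h$-grids beyond every bound. Otherwise, take an infinite sequence of
successive $h$-grids which are not exceeded. The last entries of their labels
are non-increasing, hence eventually constant by $\ISig_1$, and the eventual
value contradicts~\eqref{eq:nomax}.

We can thus enumerate exceeded $h$-grids $G_0<G_1<\cdots$, where, for $h>0$, the
witness $t$ for $G_j$ lies below $\min G_{j+1}$. By the finite pigeonhole
principle and the finite Ramsey theorem, some $n+1$ of them have the same label
and a constant value of $\Delta(\max G_i,\min G_j)$ for $i<j$. This value
exceeds all entries of the label, so they form an $(h+1)$-grid. It can be found
beyond any given bound.
\end{proof}

\section{Large trees}\label{sec:trees}

Fix a $\Delta^0_0$-formula $\theta(x,y,z)$, possibly with parameters.
Following~\cite{LPY}, non-empty finite sets $X<Y$ are \emph{apart} if
\[
\forall x<\max X\ \exists y<\min Y\ \forall z<\max Y\ \theta(x,y,z).
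\]
Apartness passes to non-empty subsets. If $X<Y<Z$ and $Y,Z$ are apart, then so
are $X,Z$. The next notion is a variant of the $\omega^d$-largeness$(\theta)$
of~\cite{LPY} in which all elements are leaves and the decomposition is part of
the data.

\begin{definition}
Let $b\geq2$. A \emph{$0$-tree above~$b$} is a singleton $\{x\}$ with $x>b$. A
\emph{$(d+1)$-tree above~$b$} is a sequence $X_0<\dots<X_{k-1}$ of $k\geq b$
pairwise apart $d$-trees, its \emph{children}, such that $X_0$ is above~$b$ and
each $X_{i+1}$ is above $\max X_i$.
\end{definition}

We use the same letter for a tree and for its set of leaves, and $Y\subseteq X$
refers to the sets of leaves. A tree above~$b$ is above every $b'$ with $2\leq
b'\leq b$. When no $b$ is mentioned, we mean $b=2$. These notions are primitive
recursive in the parameters of~$\theta$.

\begin{definition}
For distinct leaves $x,y$ of a $(d+1)$-tree~$X$, let $\delta_X(x,y)=d+1$ if they
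lie in different children, and $\delta_X(x,y)=\delta_{X_i}(x,y)$ if both lie
in~$X_i$. The \emph{type} of $P=\{p_0<\dots<p_m\}\subseteq X$ is
\[
\tp_X(P)=(\delta_X(p_0,p_1),\dots,\delta_X(p_{m-1},p_m)).
\]
A singleton has the empty sequence as its type, and $\emptyset$ has a separate
type~$\bot$.
\end{definition}

For $d\geq1$, sets of size at most~$n$ in $d$-trees have at most $(d+1)^n$
possible types. What matters is that this bound does not depend on the size of
the tree.

\subsection{Basic combinatorics}

Let $\mathsf{Large}(d)$ say that every infinite set contains a $d$-tree
above~$b$, for every $b\geq2$. The first lemma adapts the corresponding fact
in~\cite{LPY}.

\begin{lemma}[$\RCA_0+\BSig_2$]\label{lem:exist}
Suppose $\forall x\exists y\forall z\,\theta$. Then $\mathsf{Large}(0)$ holds,
and $\mathsf{Large}(d)$ implies $\mathsf{Large}(d+1)$ for every~$d$.
\end{lemma}

\begin{proof}
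The first assertion is clear. Assume $\mathsf{Large}(d)$. Inside the given
infinite set, search successively for $d$-trees $X_0<X_1<\cdots$, with $X_0$
above~$b$ and $X_{j+1}$ above $\max X_j$. By $\BSig_2$, each $X_i$ is apart from
all sufficiently late~$X_j$. Let $h(j)$ be the greatest length of a pairwise
apart subsequence ending with~$X_j$. If $i<j$ and $X_i,X_j$ are apart, then
$h(i)<h(j)$. So $h$ is constant on no infinite set, and by $\BSig_2$ it is
unbounded. A pairwise apart subsequence of length~$b$ is a $(d+1)$-tree
above~$b$.
\end{proof}

\begin{lemma}[$\RCA_0$]\label{lem:levels}
Let $X$ be a $d$-tree above~$b$ and $L\subseteq\{1,\dots,d\}$. There is an
$|L|$-tree $Y\subseteq X$ above~$b$ with $\delta_X(x,y)\in L$ for all distinct
$x,y\in Y$.
\end{lemma}

\begin{proof}
Use induction on~$d$, the case $d=0$ being trivial. If $d\notin L$, apply the
induction hypothesis to the first child. If $d\in L$, apply it with
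$L\setminus\{d\}$ to every child, and take the resulting trees as the children
of~$Y$.
\end{proof}

\begin{lemma}[$\RCA_0$]\label{lem:avoid}
Let $X$ be a $(d+2)$-tree and $E$ a finite set with $|E|<\min X$. There is a
$d$-tree $Y\subseteq X$ such that $\{\min X\}<Y$ are apart and
$[\min Y,\max Y]\cap E=\emptyset$.
\end{lemma}

\begin{proof}
The second child of~$X$ has at least $\min X$ children, and they span disjoint
intervals. Let $Y$ be one whose interval misses~$E$.
\end{proof}

\subsection{Sparsity}

Put $N(x)=(x+1)^x$ and $R(x)=RT\bigl(x,x^{N(x)^x}\bigr)$. Fix an increasing
primitive recursive function $g$ such that, for $x\geq2$,
\[
g(x)\geq\max\Bigl(GR(x),\ R(x),\ x^{\,x^x\cdot N(x)^{R(x)}}\Bigr).
\]
A set is \emph{sparse} if $g(x)<y$ for all its elements $x<y$. Subsets of sparse
sets are sparse, and $\RCA_0$ proves that there is an infinite sparse set.

\section{Graham-Rothschild theorem}\label{sec:gr}

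This section proves the finite theorem on which all our positive results rest.

\begin{theorem}[$\RCA_0$]\label{thm:grtree}
Let $d\geq1$, let $X$ be a sparse $2d$-tree, and suppose $d,n,|A|,\ell\leq\min
X$. Let $f$ be an $\ell$-coloring of the words on~$X$ over~$A$. There are a
$d$-tree $Y\subseteq X$ above $\min X$ and a word $v$ on~$X$ with $\set(v)=Y$
such that, for words $u$ on~$Y$ of dimension at most~$n$, the color $f(u\circ
v)$ depends only on $\tp_Y(\set(u))$.
\end{theorem}

The proof is by induction on~$d$. The next proposition applies the induction
hypothesis to many blocks simultaneously. The blocks to the right of a given
block are much larger than it. However, once they have been treated, they affect
the color only through their types, of which there are few.

\begin{proposition}[$\RCA_0$]\label{prop:blocks}
Suppose Theorem~\ref{thm:grtree} holds for~$d$. Let $b\geq\max(2,d,n,|A|,\ell)$
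and $k=R(b)$. Let $X_0<\dots<X_{k-1}$ be $2d$-trees with union~$X$, such that
$b<\min X$ and $\{b\}\cup X$ is sparse. Let $f$ be an $\ell$-coloring of the
words on~$X$ over~$A$.

Then there are $d$-trees $Y_i\subseteq X_i$ above $\min X_i$ and a word $v$
on~$X$ with $\set(v)=\bigcup_{i<k}Y_i$ such that, for words $u$ on $\set(v)$ of
dimension at most~$n$, the color $f(u\circ v)$ depends only on the types
\[
\tau_i(u)=\tp_{Y_i}(\set(u)\cap Y_i)\qquad(i<k).
\]
\end{proposition}

\begin{proof}
Write $X_{<i}=\bigcup_{j<i}X_j$. Let $\mathcal T$ be the set of possible types
of sets of size at most~$n$ in $d$-trees, so that $|\mathcal T|\leq N(b)$. For
$i=k,k-1,\dots,0$ we construct $Y_i$ (if $i<k$), a word $V_i$ on~$X$ with
\[
\set(V_i)=X_{<i}\cup Y_i\cup\dots\cup Y_{k-1},
\]
and a function $\Phi_i(s,\vec\tau)<\ell$, defined for all words $s$ on $X_{<i}$
over~$A$ and all $\vec\tau\in\mathcal T^{k-i}$. We require that, for every word
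$u$ on $\set(V_i)$ of dimension at most~$n$,
\begin{equation}\label{eq:inv}
f(u\circ V_i)=\Phi_i\bigl(u\uh X_{<i},\,\tau_i(u),\dots,\tau_{k-1}(u)\bigr).
\end{equation}
Then $v=V_0$ proves the proposition. To start, let $V_k$ be the identity on~$X$
and $\Phi_k=f$. Suppose that stage $i+1$ is done.

\smallskip\noindent\textbf{Construction.}
Consider the alphabet $B=A\cup X_{<i}$. If $t$ is a word on~$X_i$ over~$B$ and
$s$ is a word on $X_{<i}$ over~$A$, then $s\circ t$ is a word on $X_{<i+1}$
over~$A$. Color $t$ by the function
\[
f_i(t):(s,\vec\tau)\longmapsto\Phi_{i+1}(s\circ t,\vec\tau),
\qquad\vec\tau\in\mathcal T^{k-i-1}.
\]
Let $x=\max(\{b\}\cup X_{<i})$. Since $X_{<i}\subseteq(b,x]$, we have $|B|\leq
x$, and there are at most $x^x$ words~$s$. So the number of colors of~$f_i$ is
at most
\[
\ell^{\,x^x\cdot N(b)^{R(b)}}\leq g(x)<\min X_i.
\]
Theorem~\ref{thm:grtree} for~$d$ therefore applies to $X_i$, $B$ and~$f_i$. It
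gives a $d$-tree $Y_i\subseteq X_i$ above $\min X_i$ and a word $v_i$ on~$X_i$
over~$B$ with $\set(v_i)=Y_i$. For words $t$ on~$Y_i$ over~$B$ of dimension at
most~$n$, the function $f_i(t\circ v_i)$ depends only on $\tp_{Y_i}(\set(t))$.
Extended by the identity, $v_i$ is a word on $\set(V_{i+1})$ over~$A$. Put
$V_i=v_i\circ V_{i+1}$; then $\set(V_i)$ is as required.

\smallskip\noindent\textbf{Verification.}
Let $u$ be a word on $\set(V_i)$ of dimension at most~$n$. Put $s=u\uh X_{<i}$
and $t=u\uh Y_i$. Then $t$ is a word on~$Y_i$ over~$B$, and
$\set(t)=\set(u)\cap Y_i$. Every value of~$t$ which lies in $X_{<i}$ is fixed
by~$s$, so $u$ and $s\circ t$ agree on $B\cup Y_i$. As $v_i$ maps $X_{<i+1}$
into $B\cup Y_i$, it follows that
\[
(u\circ v_i)\uh X_{<i+1}=s\circ(t\circ v_i).
\]
Moreover, $u\circ v_i$ is a word on $\set(V_{i+1})$ with $\set(u\circ
v_i)=\set(u)$. Writing $\vec\tau=(\tau_{i+1}(u),\dots,\tau_{k-1}(u))$, we get
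from~\eqref{eq:inv} at stage $i+1$ that
\begin{align*}
f(u\circ V_i)&=f\bigl((u\circ v_i)\circ V_{i+1}\bigr)\\
&=\Phi_{i+1}\bigl(s\circ(t\circ v_i),\vec\tau\bigr)
=f_i(t\circ v_i)(s,\vec\tau).
\end{align*}
By the choice of~$v_i$, the last value depends only on $s$, $\tau_i(u)$
and~$\vec\tau$. This defines $\Phi_i$ on the arguments which arise, and we set
it to~$0$ on the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grtree}]
The objects sought are finite and primitive recursively bounded in the data, so
the statement is $\Pi^0_1$ and induction on~$d$ is available. Note that it
suffices to find, for some $Z\subseteq X$, a suitable word $v$ on~$Z$ for the
coloring $u\mapsto f(u\circ e^X_Z)$, since $v\circ e^X_Z$ then works for~$f$.

Let $b=\min X$, and let $X'$ and $X''$ be the first two children of~$X$. As $X'$
has at least two leaves, $\max X'>g(b)$. Hence $X''$ has more than $g(b)$
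children.

If $d=1$, these children are pairwise apart singletons. Apply
Theorem~\ref{thm:gr} on $Z=X''$. The resulting set $Y$ has $b$ elements, so it
is a $1$-tree above~$b$. The conclusion holds because the type of a set
determines its size.

Now assume the theorem for~$d$, and let $X$ have height $2d+2$. Let
$X_0,\dots,X_{k-1}$ be the first $k=R(b)$ children of~$X''$, and apply
Proposition~\ref{prop:blocks} on their union~$Z$. We obtain trees~$Y_i$, a
word~$v$, and a function $\Phi:\mathcal T^k\to\ell$ which gives the color in
terms of the types. Color each set $D=\{i_0<\dots<i_{m-1}\}\subseteq k$ with
$m\leq n$ by the function $\chi_D:\mathcal T^m\to\ell$ defined as follows:
$\chi_D(\sigma_0,\dots,\sigma_{m-1})$ is the value of~$\Phi$ on the sequence
with $\sigma_j$ at place~$i_j$ and $\bot$ elsewhere. For each~$m$ there are at
most $b^{N(b)^b}$ such functions. By the choice of~$R$, there is $H\subseteq k$
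of size~$b$ such that $\chi_D$ depends only on~$|D|$ for $D\subseteq H$.

The trees $Y_i$ with $i\in H$ are pairwise apart, and $Y_i$ is above $\min X_i$.
So they are the children of a $(d+1)$-tree $Y$ above~$b$. Let $P\subseteq Y$ be
non-empty and of size at most~$n$. Cutting $\tp_Y(P)$ at its entries equal to
$d+1$ gives the list of the types of the non-empty sets $P\cap Y_i$, in order.
By the choice of~$H$, this list determines $\Phi\bigl((\tp_{Y_i}(P\cap
Y_i))_{i<k}\bigr)$. The empty set is alone in its type. Thus
$e^{\set(v)}_Y\circ v$ is the required word on~$Z$.
\end{proof}

\section{Carlson-Simpson lemma}\label{sec:csl}

We now allow words of different lengths. As in the passage between variable
words and partitions in~\cite{CS}, the end of a word can be marked by one more
variable. Since Theorem~\ref{thm:grtree} covers all dimensions, no further
induction is needed.

\begin{definition}
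Let $f:A^{<\omega,n}\to\ell$. A $d$-tree $Y$ is \emph{$f$-canonical via}
$\phi:\{1,\dots,d\}^n\to\ell$ if for every $Z\subseteq Y$ there is a finite
variable word $w$ with $\set(w)=Z$ such that
\[
f(u)=\phi(\tp_Y(\pi(u)))\quad\text{for all }u\in\USub^{n,\star}_A(w).
\]
\end{definition}

\begin{theorem}[$\RCA_0$]\label{thm:csltree}
Let $d\geq1$ and let $X$ be a sparse $2d$-tree with $d,n+1,|A|,\ell\leq\min X$.
For every $f:A^{<\omega,n}\to\ell$ there is an $f$-canonical $d$-tree
$Y\subseteq X$.
\end{theorem}

\begin{proof}
For a word $s$ on~$X$, let $\overline s$ be the variable word of length $\max
X+1$ obtained by renaming the elements of $\set(s)$ as $x_0,x_1,\dots$ and
putting the letter~$a$ at all positions outside~$X$. If $s$ has dimension $n+1$,
let $f'(s)=f(\overline s\uh\max\set(s))$; otherwise let $f'(s)=0$.
Theorem~\ref{thm:grtree} gives $Y$, $v$ and~$\phi$ such that $f'(s\circ
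v)=\phi(\tp_Y(\set(s)))$ for all words $s$ on~$Y$ of dimension $n+1$.

Given $Z\subseteq Y$, let $w=\overline{e^Y_Z\circ v}$. Take $t\in A^{<\omega,n}$
with $|t|<|Z|$, and let $s$ be the word on~$Z$ corresponding to the
$(n+1)$-variable word $t\,x_n\,a\cdots a$ of length~$|Z|$. Then
\[
w[t]=\overline{s\circ e^Y_Z\circ v}\,\uh\max\set(s)
\qquad\text{and}\qquad\pi(w[t])=\set(s).
\]
Hence $f(w[t])=f'(s\circ e^Y_Z\circ v)=\phi(\tp_Y(\pi(w[t])))$.
\end{proof}

\section{Conservation theorems}\label{sec:cons}

Write $\Bsf=\RCA_0+\BSig_2$ and $\Tsf=\WKL_0+\CSL^1_2+\LCSL^+$.

A \emph{cut} of a model $\M=(M,S)$ of $\RCA_0$ is a non-empty initial segment
closed under successor. For a proper cut~$I$, the family $\Cod(M/I)$ of traces
on~$I$ of $M$-finite sets equals $\{Z\cap I:Z\in S\}$. A proper cut is
\emph{semi-regular} if $E\cap I$ is bounded in~$I$ whenever $E$ is $M$-finite
and $|E|\in I$. Such a cut is closed under primitive recursive functions, and
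$(I,\Cod(M/I))\models\WKL_0$ (see~\cite{KP} and~\cite[Section IX.3]{Sim}).

We present the construction as a forcing relative to an arbitrary proper
cut~$K$. Conservation uses only $K=\omega$, but the translation of proofs needs
the general case. Fix a countable $\M=(M,S)\models\Bsf$, a proper cut $K$
of~$\M$, and a $\Delta^0_0$-formula $\theta$ with parameters such that
$\M\models\forall x\exists y\forall z\,\theta$. Fix $b\in M\setminus K$ greater
than the number parameters of~$\theta$, and put
\[
J_0=\{d\in K:\M\models\forall d'\leq d\ \mathsf{Large}(d')\},\qquad
J=\{d:\forall d'\in J_0\ (d+d'\in J_0)\}.
\]
By Lemma~\ref{lem:exist}, $J_0$ is a cut. So $J\subseteq J_0$ is a cut closed
under addition. In particular, if $d\notin J$, then $d-2\notin J$ and $\lfloor
d/2\rfloor\notin J$.

\begin{definition}
A \emph{condition} is a sparse $d$-tree $X$ of~$\M$ with $d\notin J$ and $d\leq
b<\min X$. Conditions are preordered by inclusion. A filter $G$ is
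\emph{generic} if it meets every dense set definable with parameters in
$(\M,K)$. We put $I_G=\{x\in M:x<\min X\text{ for some }X\in G\}$.
\end{definition}

Conditions exist. Indeed, the set of $d\leq b$ for which there is a sparse
$d$-tree above~$b$ is $\Sigma^0_1$-definable and contains~$J$. It has a greatest
element, which cannot lie in~$J$. By countability, every condition belongs to a
generic filter.

\begin{proposition}\label{prop:generic}
If $G$ is generic, then $I=I_G$ is a semi-regular cut containing~$b$, and
$\N=(I,\Cod(M/I))$ satisfies $\Tsf+\forall x\exists y\forall z\,\theta$, the set
parameters of~$\theta$ being restricted to~$I$.
\end{proposition}

\begin{proof}
Clearly $b\in I$. Any two members of~$G$ intersect, so $\max X\notin I$ for all
$X\in G$. Let $X\in G$ and let $E$ be $M$-finite with $|E|<\min X$.
Lemma~\ref{lem:avoid} applies to every condition below~$X$. By genericity there
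is $Y\in G$ such that
\begin{equation}\label{eq:step}
\{\min X\}<Y\text{ are apart}\qquad\text{and}\qquad
[\min Y,\max Y]\cap E=\emptyset.
\end{equation}
In particular, $\min X\in I$ for all $X\in G$. It follows that $I$ is a cut,
and, by taking common extensions, that every member of~$G$ meets $I$ cofinally.
By~\eqref{eq:step}, $E\cap I$ is bounded by $\min Y\in I$. So $I$ is
semi-regular and $\N\models\WKL_0$. Also by~\eqref{eq:step}, each $x<\min X$ has
some $y\in I$ with $\theta(x,y,z)$ for all $z\in I$. Hence $\N\models\forall
x\exists y\forall z\,\theta$.

Suppose that $Z\in G$ and that $w\in M$ is a variable word, over an alphabet
coded in~$I$, with $\set(w)=Z$. The set $Z\cap I$ is infinite in~$\N$, so it has
a $j$th element for every $j\in I$. Thus $W=w\uh I$ is an $\omega$-variable word
of~$\N$, and $W[t]=w[t]$ for all finite words $t$ of~$\N$.

Let $f:A^{<\omega,n}\to\ell$ be a coloring in~$\N$, where $n$, $A$ and $\ell$
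may be nonstandard. It is the restriction to~$I$ of an $\ell$-coloring $\hat
f\in S$. Consider a condition $X$ with $\min X\geq n+1,|A|,\ell$. Passing to its
first child if its height is odd, we may assume that it is a $2d$-tree, and then
$d\notin J$. By Theorem~\ref{thm:csltree}, it contains a condition $Y$ of
height~$d$ which is $\hat f$-canonical via some~$\phi$. So $G$ contains an $\hat
f$-canonical condition. By the previous paragraph, $\N$ has a level-homogeneous
word for~$f$ with at most $b^n$ colors. The bound $b^n\in I$ does not depend on
$A$, $\ell$ or~$f$, so $\N\models\LCSL^+$.

Finally, let $n=1$ and $\ell=2$. With $X$, $Y$ and~$\phi$ as above, $\phi$ is
constant on a set $L$ of size at least $d/2$. Lemma~\ref{lem:levels} gives a
condition $Z\subseteq Y$ on which $\delta_Y$ takes its values in~$L$. As $Y$ is
canonical, $Z=\set(w)$ for some $w$ such that $\hat f$ is constant on
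$\USub^{1,\star}_A(w)$. By genericity, some such $Z$ lies in~$G$. Hence
$\N\models\CSL^1_2$.
\end{proof}

\begin{proof}[Proof of the first assertion of Main Theorem~\ref{thm:main}]
Suppose that $\Bsf$ does not prove $\forall C\forall c\exists x\forall y\exists
z\,\neg\theta(c,C,x,y,z)$. Take a countable nonstandard model of~$\Bsf$
containing a counterexample $(c,C)$, and let $K=\omega$.
Proposition~\ref{prop:generic} gives a model of~$\Tsf$ in which $(c,C\cap I)$ is
still a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
The second assertion is Proposition~\ref{prop:isig2}, together with the fact
that $\mathsf{Con}(\IS_1)$ is provable in $\IS_2$ but not in~$\Bsf$.

For the first, we show that when $K=\omega$, and hence $J=\omega$, the
model~$\N$ satisfies $\CSL^n_{\ell,F_n}$ for all standard $n$ and~$\ell$. Take
$Y$ and $\phi:\{1,\dots,d\}^n\to\ell$ as in the proof of
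Proposition~\ref{prop:generic}. Color each set
$\{l_0<\dots<l_{m-1}\}\subseteq\{1,\dots,d\}$ with $m\leq n$ by the function
which sends $\sigma:n\to m$ to $\phi(l_{\sigma(0)},\dots,l_{\sigma(n-1)})$. The
number of colors is standard and $d$ is not. By the finite Ramsey theorem and
overspill, there is an $M$-finite set $L$ of nonstandard size on whose subsets
this color depends only on~$m$. On $L^n$, the value of~$\phi$ then depends only
on the pattern, so $\phi$ takes at most $F_n$ values there. Conclude with
Lemma~\ref{lem:levels} and genericity, exactly as for $\CSL^1_2$.
\end{proof}

\begin{corollary}\label{cor:rca}
$\Tsf$ is $\forall\Pi^0_3$-conservative over $\RCA_0$, and proves neither
$\ISig_2$ nor $\ACA_0$. The theory $\RCA_0+\forall n\,\LCSL^n$ is
$\forall\Pi^0_3$-conservative but not $\Pi_4$-conservative over~$\RCA_0$.
\end{corollary}

\begin{proof}
$\Bsf$ is $\forall\Pi^0_3$-conservative over $\RCA_0$, by the relativized form
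of the theorem of Paris and Friedman (see~\cite{HP}). Hence so is~$\Tsf$, and
$\Tsf$ does not prove $\mathsf{Con}(\IS_1)$. The last claim is
Proposition~\ref{prop:limit} for $n=1$.
\end{proof}

\subsection{Translating proofs in polynomial time}

Proposition~\ref{prop:generic} needs $J$ to be closed only under addition,
because Theorem~\ref{thm:csltree} loses only a constant factor in the height.
This allowed us to define $J$ from an arbitrary cut~$K$, and it is the reason
why proofs can be translated efficiently.

We use a Hilbert-style calculus based on $\neg$, $\to$ and~$\forall$, with
equality of sets a defined notion, and write $\underline m$ for the binary
numeral of~$m$. We need the following standard facts on partial truth
definitions and formalized provability (see~\cite{Pud,KWY}).
\begin{itemize}
\item[(a)] $\Bsf$ and $\Tsf$ have finite axiomatizations from which the
instances of their axiom schemes can be derived in polynomial time. So we treat
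each theory as one sentence.
\item[(b)] There is a formula $U(e)=\forall C\forall c\,\neg\forall x\exists
y\forall z\,\theta(e,c,C,x,y,z)$, with $\theta\in\Delta^0_0$, such that from a
$\forall\Pi^0_4$-sentence~$\sigma$ one computes in polynomial time a number~$m$
and an $\RCA_0$-proof of $\sigma\leftrightarrow U(\underline m)$.
\item[(c)] Let $\Prov_{\Tsf}(e)$ express that $\Tsf$ proves $U(\underline e)$,
and similarly for other theories. From a $\Tsf$-proof of $U(\underline m)$ one
computes in polynomial time a $\Bsf$-proof of $\Prov_{\Tsf}(\underline m)$.
\end{itemize}
By (b), it is enough to translate proofs of the sentences $U(\underline m)$. Let
$\Bsf(K)$ be $\Bsf$ together with the axiom ``$K$ is a proper cut'', where $K$
is a new predicate which occurs in no other axiom.

\begin{lemma}\label{lem:force}
There is a polynomial-time algorithm, provably correct in~$\PA$, which turns a
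$\Tsf$-proof of $U(\underline m)$ into a $\Bsf(K)$-proof of $U(\underline m)$.
\end{lemma}

\begin{proof}
Let $I$ be another new predicate, and let $\varphi^I$ be $\varphi$ with its
number quantifiers restricted to~$I$. Let $\chi(e)$ say that $I$ contains $0$,
$1$ and~$e$, that $I$ is closed under addition and multiplication, and that
$(\Tsf\wedge\neg U(e))^I$ holds. By relativizing the given proof to~$I$, we
obtain in polynomial time a purely logical proof of
\begin{equation}\label{eq:logic}
\chi(e)\to e\neq\underline m.
\end{equation}

For the formula~$\theta$ of (b), the set of conditions is defined by one formula
of the language of $\Bsf(K)$. Its parameters are $b$ and those of~$\theta$; we
denote them by fresh variables~$\vec q$. With $X,Y,Z$ ranging over conditions,
define forcing as follows:
\begin{align*}
X\Vdash\alpha&\ :\equiv\ \alpha\qquad
  \text{for atomic $\alpha$ not involving $I$},\\
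X\Vdash I(t)&\ :\equiv\ \forall Y\subseteq X\ \exists Z\subseteq Y\ (t<\min Z),\\
X\Vdash\neg\varphi&\ :\equiv\ \forall Y\subseteq X\ \neg(Y\Vdash\varphi),\\
X\Vdash\varphi\to\psi&\ :\equiv\
  \forall Y\subseteq X\ (Y\Vdash\varphi\to Y\Vdash\psi),\\
X\Vdash\forall\xi\,\varphi&\ :\equiv\ \forall\xi\ (X\Vdash\varphi)\qquad
  \text{for a number or set variable $\xi$}.
\end{align*}
This is ordinary weak forcing over a fixed domain. By the truth lemma, in a
countable model $(\M,K)$ a condition forces~$\varphi$ if and only if
$(\M,I_G)\models\varphi$ for every generic $G$ containing it. So by
Proposition~\ref{prop:generic}, every countable model of $\Bsf(K)$ satisfies
\begin{equation}\label{eq:forced}
\forall e\,\bigl(\neg U(e)\to\exists\vec q\ \exists X\ (X\Vdash\chi(e))\bigr).
\end{equation}
This is a single sentence, independent of the input. By the completeness theorem
it has a $\Bsf(K)$-proof, which we fix once and for all.

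Logical proofs pass through forcing in polynomial time~\cite{Avi,KWY}. To recall
why: the translation commutes with substitution of terms, and each clause uses
each immediate subformula once. By recursion on~$\varphi$, one writes proofs
that the set of conditions forcing~$\varphi$ is closed downwards and contains
every condition below which it is dense. Given these, each logical axiom and
rule is handled by an instance of one of finitely many proof schemes.

We thus obtain a proof that every condition forces~\eqref{eq:logic}. If a
condition forces $e\neq\underline m$, then $e\neq\underline m$. Together
with~\eqref{eq:forced}, this gives $\forall e\,(\neg U(e)\to e\neq\underline
m)$, and hence $U(\underline m)$.

The algorithm only fills in fixed proof schemes and appends fixed proofs, so
$\PA$ verifies it by induction on formulas and proofs.
\end{proof}

\begin{lemma}\label{lem:reflect}
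$\Bsf$ together with induction for all formulas of second-order arithmetic
proves the sentence $\rho=\forall e\,(\Prov_{\Tsf}(e)\to U(e))$.
\end{lemma}

\begin{proof}
By cut elimination, a proof of $U(\underline e)$ in one of our finitely
axiomatized theories can be replaced by one in which every formula is a
substitution instance of a member of a fixed finite list, independent of~$e$.
Truth for such formulas, in the universe or in a given countable structure, is
expressed by a single formula.

Argue first in $\ACA_0$, and suppose $\neg\Prov_{\Bsf}(e)$. By compactness and
completeness, $\Bsf+\neg U(\underline e)$ has a countable model with an element
greater than all numerals. The set of values of numerals exists by arithmetic
comprehension. Taking it as~$K$ gives a structure which satisfies $\Bsf(K)+\neg
U(\underline e)$. Arithmetic induction along a cut-free proof now shows
$\neg\Prov_{\Bsf(K)}(e)$.

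As $\ACA_0$ is conservative over $\PA$, this and Lemma~\ref{lem:force} show that
$\PA$ proves $\forall e\,(\Prov_{\Tsf}(e)\to\Prov_{\Bsf}(e))$. Finally, in
$\Bsf$ with full induction, induction along a cut-free proof, using truth in the
universe, gives $\forall e\,(\Prov_{\Bsf}(e)\to U(e))$.
\end{proof}

\begin{proof}[Proof of the second assertion of Main Theorem~\ref{thm:main}]
Fix a proof of~$\rho$ as in Lemma~\ref{lem:reflect}. It uses induction for
finitely many formulas $\varphi_j(x,\vec p)$, $j<k$. Let $K_j(x,\vec p)$ be
$\forall y\leq x\,\varphi_j(y,\vec p)$. If induction fails for $\varphi_j$ with
parameters~$\vec p$, then $K_j$ defines a proper cut. So we may fix a
$\Bsf$-proof of
\[
\rho\ \vee\ \bigvee_{j<k}\exists\vec p\
\bigl(K_j(\cdot,\vec p)\text{ is a proper cut}\bigr).
\]
Given a $\Tsf$-proof of $U(\underline m)$, we derive $U(\underline m)$ in~$\Bsf$
from each disjunct. From~$\rho$, use (c). From the $j$th of the other disjuncts,
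use the proof given by Lemma~\ref{lem:force}, with $K_j$ substituted for~$K$.
There is a fixed number of cases, and each takes polynomial time.
\end{proof}

Main Theorem~\ref{thm:main} passes to every finitely axiomatized subtheory
of~$\Tsf$. For instance, the tree theorem for pairs and two colors follows from
$\CSL^1_2$~\cite[Section 6.2]{LP}. So it has at most polynomial speed-up
over~$\Bsf$ for $\forall\Pi^0_4$-sentences.

\subsection{Universal triangle-free graph}

Let $\HH_3$ be the countable homogeneous universal triangle-free graph.
Dobrinen~\cite{Dob} proved that it has \emph{finite big Ramsey degrees}: for
every finite triangle-free graph $\mathbf F$ there is $r$ such that each finite
coloring of the embeddings of $\mathbf F$ into~$\HH_3$ takes at most $r$ values
on the embeddings into some copy of~$\HH_3$. The conservation result
of~\cite{LP} covers 2-colorings of vertices. We obtain the whole statement, with
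its quantifier over~$\mathbf F$.

\begin{corollary}
$\RCA_0+\LCSL^+$ proves that $\HH_3$ has finite big Ramsey degrees. Hence this
statement is $\forall\Pi^0_4$-conservative over $\RCA_0+\BSig_2$, and implies
neither $\ISig_2$ nor $\ACA_0$ over~$\WKL_0$.
\end{corollary}

\begin{proof}
We follow Hubi\v{c}ka~\cite{Hub}; see also~\cite{ALMP}. Let $\GG$ be the graph
on the finite words over $\{0,\star\}$ whose edges are the pairs $u,v$ such that
$|u|<|v|$, $v(|u|)=\star$, and no $i<|u|$ has $u(i)=v(i)=\star$. It is
triangle-free, so it embeds into~$\HH_3$. Conversely, $\HH_3$ embeds into~$\GG$:
send vertex~$j$ to the word of length~$j$ which marks its earlier neighbors
by~$\star$. For every $\omega$-variable word $W$ over $\{0\}$, the map $u\mapsto
W[u]$ embeds $\GG$ into itself. So it suffices, given a finite coloring~$\chi$
of the $m$-tuples of vertices of~$\GG$, to find such an image on which the
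number of colors is bounded in terms of~$m$ alone.

Put $n=3^m$. Given $u_1,\dots,u_m$, call two positions $p,q\leq\max_i|u_i|$
equivalent if, for each~$i$, the symbols $u_i(p)$ and $u_i(q)$ are equal or both
undefined. There are at most $n$ classes, and each position $|u_i|$ is the first
of its class. Use one variable for each class, and append fresh variables to
reach dimension~$n$. This gives $t\in\{0\}^{<\omega,n}$ such that $u_i=t[s_i]$
for some words $s_i$ over $\{0,\star\}$ of length less than~$n$.

Color each $t\in\{0\}^{<\omega,n}$ by the function
$(s_1,\dots,s_m)\mapsto\chi(t[s_1],\dots,t[s_m])$ on such tuples. By $\LCSL^+$,
some $W$ leaves at most $r$ colors, with $r$ depending only on~$n$. Since
$W[t[s]]=W[t][s]$, the coloring $\chi$ takes at most $r\cdot2^{nm}$ values on
the image of $u\mapsto W[u]$.
\end{proof}

This is compatible with the lower bound of Cholak, Dobrinen and
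McCoy~\cite{CDM}, which concerns the exact degrees. In our models the bounds are
nonstandard. For $\LCSL^+$ this is unavoidable: Miyata and Yokoyama~\cite{MY}
showed that reducing every finite coloring of pairs to a fixed standard number
of colors on an infinite set already implies $\BSig_3$.

\section{Conclusion and open questions}\label{sec:open}

Main Theorem~\ref{thm:main} and Proposition~\ref{prop:limit} determine the
levels $\forall\Pi^0_k$ at which $\forall n\,\LCSL^n$ is conservative: $k\leq3$
over $\RCA_0$, and $k\leq4$ over $\RCA_0+\BSig_2$. Over stronger collection
schemes we have only the negative half, namely that $\Pi_{m+3}$-conservation
over $\RCA_0+\BSig_m$ fails.

\begin{question}
For $m\geq3$, is $\RCA_0+\BSig_m+\forall n\,\LCSL^n$ a
$\forall\Pi^0_{m+2}$-conservative extension of $\RCA_0+\BSig_m$?
\end{question}

The separation from $\ACA_0$ in Corollary~\ref{cor:rca} relies on nonstandard
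models.

\begin{question}
Does $\RCA_0+\forall n\,\LCSL^n$ have an $\omega$-model which does not contain
the halting set?
\end{question}

\end{document}
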